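\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hamiltonian torsion without circle actions]{Periodic Hamiltonian diffeomorphisms of every order on a symplectic manifold without circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed, simply connected symplectic $8$-manifold whose group of Hamiltonian diffeomorphisms contains $\Q/\Z$, but which admits no non-trivial symplectic circle action. Thus no amount of cyclic Hamiltonian symmetry forces a continuous symmetry, and Kedra's extension question has a negative answer for all orders at once on a single manifold. The manifold is a bundle of toric surfaces over a K3 surface. It carries a closed $2$-form which is invariant under a $2$-torus and degenerates along two submanifolds. We remove the degeneracy by exact perturbations that retain cyclic subgroups of every order, and we show that any circle action would have an isotropy submanifold with a reduced space of volume zero.
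\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The isometry group of a closed Riemannian manifold is a compact Lie group, so it contains a circle as soon as it contains finite subgroups of unbounded order. A symplectic form is a much softer structure than a metric, and it is a basic problem to decide whether its finite symmetries are also accounted for by continuous ones. Our starting point is a question of Kedra, recently studied by Lindsay and Zhang \cite{LZ}.

\begin{question}\label{kedra}
Is every finite order Hamiltonian diffeomorphism of a closed symplectic manifold contained in a Hamiltonian circle action?
\end{question}

The answer is positive for $\mathbb{CP}^2$ \cite{Ch} and for $S^2$-bundles over $S^2$ \cite{CK1}, and negative for an involution of a six-point blowup of $\mathbb{CP}^2$ \cite{CK2,LLW}. On $S^2$-bundles over surfaces of genus at least two, Lindsay and Zhang found homologically trivial symplectic involutions that do not extend. They also proved that homologically trivial cyclic actions of every order $k>2$ on these bundles do extend, for a possibly different symplectic form. The non-extendable actions of higher order in \cite{CK2} live on manifolds whose second Betti number grows with the order.

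These results suggest that, on a given manifold, the failure of extension might be confined to small orders. The weakest statement of this kind does not even ask that the circle contain the given diffeomorphisms.

\begin{question}\label{large}
Let $(M,\omega)$ be a closed symplectic manifold such that $\Ham(M,\omega)$ has elements of arbitrarily large finite order. Does $(M,\omega)$ admit a non-trivial Hamiltonian circle action?
\end{question}

Our main result answers this in the negative, even when the entire torsion subgroup of the circle acts.

\begin{theorem}\label{main}
There exists a closed, simply connected symplectic manifold $(M,\omega)$ of dimension $8$ such that:
\begin{enumerate}
\item $\Ham(M,\omega)$ contains a subgroup isomorphic to $\Q/\Z$;
\item every smooth action of $S^1$ on $M$ preserving $\omega$ is trivial.
\end{enumerate}
\end{theorem}

Mundet i Riera \cite[Section 5]{Mu3} defined the Hamiltonian discrete degree of symmetry as the largest $r$ such that $\Ham(M,\omega)$ contains $(\Z_k)^r$ for arbitrarily large $k$. It is the finite analogue of the largest dimension of a torus with an effective Hamiltonian action.

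\begin{cor}
Let $(M,\omega)$ be as in Theorem \ref{main}. For every $k\ge2$ it has a Hamiltonian diffeomorphism of order $k$ that lies in no symplectic circle action. Every compact Lie group acting effectively and symplectically on it is finite, although its Hamiltonian discrete degree of symmetry is positive.
\end{cor}
\begin{proof}
The group $\Q/\Z$ has elements of every finite order, and an infinite compact Lie group contains a circle.
\end{proof}

Behind the example is the failure of a local-to-global principle. We start from a closed $2$-form $\omega_0$ on $M$ that is invariant under $T=\R^2/\Z^2$. It is symplectic except along two $5$-dimensional submanifolds, whose stabilizers are the circles generated by
\[
n_1=(2,1),\qquad n_2=(-1,2).
\]
In Section \ref{sec:action} we perturb $\omega_0$ to a cohomologous symplectic form while keeping any finite subgroup of $T$ that meets both circles trivially. The resulting form is independent of the subgroup up to isotopy. The subgroup generated by $g/k$, with $g\in\Z^2$, qualifies if $\det(n_1,g)$ and $\det(n_2,g)$ are units modulo $k$, and such a $g$ exists for every $k$.

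Over the integers, however, every $g\neq0$ has $|\det(n_i,g)|\ge2$ for some $i$. In Section \ref{sec:nocircle} we attach a vector $g\neq0$ to an arbitrary Hamiltonian circle action on $(M,\omega)$. A determinant of absolute value at least two then produces a $6$-dimensional isotropy submanifold, one of whose reduced spaces has volume zero.

Like Question \ref{kedra}, Theorem \ref{main} concerns a fixed symplectic form. The manifold $M$ does carry other symplectic forms with circle actions; see Section \ref{sec:near}. Related work, and the sources of the methods we use, are discussed in Section \ref{back}.

\section{Preliminaries}
Cohomology has real coefficients unless others are indicated.

\subsection{A K3 surface with two elliptic fibrations}
We begin with the base of our bundle.

\begin{lemma}\label{K3}
There is a K3 surface $(X,J)$ with a holomorphic symplectic form $\Omega$ and two elliptic fibrations $f_1,f_2:X\to\mathbb P^1$ such that $e=\operatorname{Re}\Omega$ has integral cohomology class, all fibers of $f_1$ and $f_2$ are reduced and irreducible, and the sum of the two fiber classes is ample.
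\end{lemma}
\begin{proof}
Embed the lattice $U(2)$ primitively in the K3 lattice, and choose an integral vector $\epsilon\perp U(2)$ of positive square. Let $\epsilon'$ be a very general real vector orthogonal to $U(2)$ and $\epsilon$ with $\epsilon'^2=\epsilon^2$. By surjectivity of the period map, $\epsilon+i\epsilon'$ is the period of a K3 surface, whose Picard lattice is $U(2)$. This lattice has no vectors of square $-2$. Hence the ample cone is the positive cone, and the two primitive isotropic classes on its boundary are fiber classes of elliptic fibrations. A reducible fiber would contain a $(-2)$-curve, and elliptic K3 surfaces have no multiple fibers. See \cite[Chapters 2, 7, 8, 11]{Hu} for these facts.
\end{proof}

Let $a_i$ be the pullback under $f_i$ of an area form of total area one, and choose a K\"ahler form
\[
\kappa=a_1+a_2+d\zeta .
\]
We have $a_i(v,Jv)\ge0$, with equality exactly on $\ker df_i$. Moreover $e(v,Jv)=0$ and $e^2>0$, and the wedge product of $e$ with any $(1,1)$-form is zero.

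On $\C$ with coordinate $z=x+iy$, put $\eta_0=\frac12(x\,dy-y\,dx)$ and $\nabla=d+2\pi i\eta_0$. The form $\exp(-\pi|z|^2/2)\,d\bar z$ is $\nabla$-closed. Cutting it off far from the origin gives a compactly supported function $\psi$ such that
\begin{equation}\label{gauss}
\nabla(\psi\,d\bar z)=\psi_1\,dx\wedge dy,\qquad \int_\C(|\psi|^2-|\psi_1|^2)\,dx\wedge dy>0 .
\end{equation}
Fix a closed disc $\mathbb D$ centered at $0$ whose interior contains the support of $\psi$.

\begin{lemma}\label{boxes}
After multiplying $a_1,a_2,\kappa,\zeta$ by a large positive integer, the following holds for each $f\in\{f_1,f_2\}$. There are finitely many closed discs $B_j\subset\mathbb P^1$, whose interiors cover each point at least twice, and embeddings $B_j\times\mathbb D\to X$ over $\mathbb P^1$, such that the images are pairwise disjoint and avoid the critical points of $f$, and $\kappa$ restricts to $dx\wedge dy$ on each $\{b\}\times\mathbb D$.
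\end{lemma}
\begin{proof}
Say $f=f_1$. Every fiber of $f$ contains a point where $(f_1,f_2)$ is a local diffeomorphism. So every point of $\mathbb P^1$ is the center of a closed disc over which $f$ has a section lying in a fiber of $f_2$, and this fiber can be replaced by any nearby one. Take finitely many such discs whose interiors cover, list each twice, and choose the fibers of $f_2$ to be distinct. The sections are then disjoint, and we thicken them to disjoint families of small discs in the fibers of $f$. If $\kappa=\varrho\,dx\wedge dy$ on these discs with $\varrho>0$, replace $x$ by $\int_0^x\varrho\,dx$ and shrink. This proves the claim with a small disc in place of $\mathbb D$, and scaling $\kappa$ enlarges the disc.
\end{proof}

We fix this scaling from now on, and call the images of the embeddings \emph{boxes}. A $2$-form $G$ on $X$ is called \emph{$f$-positive} if $G(v,Jv)>0$ for all non-zero $v\in\ker df$. The next lemma is an instance of the patching argument of Thurston \cite{Th} and Gompf \cite{Go}.

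\begin{lemma}\label{patch}
Let $G$ be a $2$-form on $X$, not necessarily closed, which vanishes near the critical points of $f\in\{f_1,f_2\}$ and has positive integral over every fiber. Then $G+d\beta$ is $f$-positive for some $1$-form $\beta$.
\end{lemma}
\begin{proof}
Let $C=f^{-1}(b)$, and define $\delta>0$ by $\int_CG=\delta\int_C\kappa$. Choose a $1$-form $\beta'$ on $X$ with $d\beta'=\delta\kappa$ near the critical points. The smooth locus of $C$ is connected, and on it $\delta\kappa-G-d\beta'$ has compact support and integral zero. It therefore has a compactly supported primitive, which we extend to a $1$-form $\beta''$ on $X$ vanishing near the critical points.

With $\beta_b=\beta'+\beta''$, the form $G+d\beta_b$ is positive on $\ker df$ at all points of $C$. By compactness the same holds over a neighborhood of $b$. Patch the $\beta_b$ by a partition of unity pulled back from $\mathbb P^1$. The differentials of these functions vanish on $\ker df$, so the result is $f$-positive.
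\end{proof}

\subsection{A toric bundle and its cohomology}\label{bundle}
Let $T=\R^2/\Z^2$ and $\ft=\R^2$. Let $T_i\subset T$ be the circle generated by $n_i$, where $n_1=(2,1)$ and $n_2=(-1,2)$. For $\mu\in\ft^*$ put $r_i=\langle\mu,n_i\rangle$. Let $\mu_1$ be the point $(r_1,r_2)=(0,1)$ and $\mu_2$ the point $(r_1,r_2)=(1,0)$.

Choose a smooth complete fan in $\ft$ with primitive generators $v_l$, $l\in\Z/m$, in cyclic order. We require that $\pm n_1,\pm n_2$ be among the $v_l$, and that consecutive generators make an angle less than $5^\circ$. In particular $m>72$. Take a small polygon with inward normals $v_l$ on which $\min r_1=\min r_2=0$, and let $\Delta$ be its Minkowski sum with the square $0\le r_1,r_2\le2$. Then $\Delta$ is a Delzant polygon with inward normals $v_l$. It lies in the quadrant $r_1,r_2\ge0$, and $\mu_i$ is an interior point of the edge with normal $n_i$. We label the edges by $\Z/m$, and call a set of consecutive labels an \emph{arc}.

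Let $(S,\omega_S)$ be the toric surface of $\Delta$. Let $P\to X$ be a principal $T$-bundle with a connection $A$ of curvature
\[
dA=(a_2+e)\,n_1+(a_1+e)\,n_2 ,
\]
and define
\[
M=P\times_TS .
\]
This is a closed, simply connected $8$-manifold with an effective $T$-action. The moment map of $S$ induces a map $\Phi:M\to\Delta$. For each vertex $p$ of $\Delta$, the preimage $X_p=\Phi^{-1}(p)$ is a section of $M\to X$.

The map $\iota:\ft^*\to H^2(X)$, $\iota(\mu)=[\langle\mu,dA\rangle]$, is injective. Let $\cP=\bigoplus\cP^k$ be the ring of continuous piecewise polynomial functions on the fan. Then $\cP=H_T^*(S)$, and
\begin{equation}\label{coh}
H^*(M)=H^*(X)\otimes_{\R[\ft]}\cP ,
\end{equation}
where the polynomial ring $\R[\ft]$ acts on $H^*(X)$ through $\iota$; see \cite{Br,SU}. Thus $H^*(M)$ is generated in degree two and is free of rank $m$ over $H^*(X)$. Its quotient by the ideal generated by $H^2(X)$ is $H^*(S)$.

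We regard $H^*(X)$ and $\cP^1$ as subspaces of $H^*(M)$. The functions $D_l$ with $D_l(v_k)=\delta_{lk}$ form a basis of $\cP^1$ and are integral classes. If two adjacent ones are omitted, the others restrict to a basis of $H^2(S;\Z)$. The products $D_l^2$ and $D_lD_{l+1}$ form a basis of $\cP^2$.

A class $\xi\in\cP^1$ restricts to $X_p$ as $\iota(\xi_p)$, where $\xi_p$ is the linear function agreeing with $\xi$ on the cone of $p$. If $p$ joins the edges $i$ and $i'$, it follows that $D_i$ and $D_{i'}$ have linearly independent restrictions to $X_p$, and the other $D_l$ restrict to zero. Also $D_iD_{i'}=\pm\PD[X_p]$.

\begin{lemma}\label{zerodiv}
\begin{enumerate}
\item Suppose $j\ne k$ and $D_kE=D_jE'$ with $E,E'\in H^2(M)$. Then $E,E'\in\cP^1$, and the equation holds in $\cP$.
\item Let $U,U'\subset H^2(M)$ be non-zero subspaces that each inject into $H^2(S)$. Suppose $U\cdot U'=0$ and $\dim U+\dim U'=m-2$. Then there are two labels whose complement consists of two arcs $I,I'$, such that $U$ is spanned by the $D_l$ with $l\in I$, and $U'$ by the $D_l$ with $l\in I'$.
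\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a complement of $\iota(\ft^*)$ in $H^2(X)$, so that $H^2(M)=\cP^1\oplus W$. By \eqref{coh},
\[
H^4(M)/H^4(X)=\big(\cP^2/\mathrm{Sym}^2\ft^*\big)\oplus\big(H^2(S)\otimes W\big).
\]
The product of $\xi+x$ and $\xi'+x'$ has components $\xi\xi'$ and $\bar\xi\otimes x'+\bar\xi'\otimes x$, where a bar denotes restriction to $S$.

(1) Since $\bar D_j$ and $\bar D_k$ are independent, $E$ and $E'$ have no $W$-component. The function $D_kE-D_jE'$ is then a polynomial. It vanishes on a two-dimensional cone, so it is zero.

(2) We may assume $\dim U'\ge4$. Given $0\ne\xi+x\in U$, choose $\xi'+x'\in U'$ with $\bar\xi'$ independent of $\bar\xi$. This shows that $x=0$, and then that $x'=0$ for every element of $U'$. So $U,U'\subset\cP^1$.

Multiplication by $\xi$ maps $U'$ to the $3$-dimensional space $\mathrm{Sym}^2\ft^*$, so it has a kernel. Hence $\xi$ vanishes on some two-dimensional cone, and therefore all the polynomials $\xi\xi'$ are zero.

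Let $I$ be the set of $l$ such that some element of $U$ is non-zero at $v_l$, and define $I'$ similarly. No element of $I$ is equal or adjacent to an element of $I'$. Thus at least two labels lie in neither set, while $\dim U\le|I|$ and $\dim U'\le|I'|$. Equality must hold throughout, which gives the claim.
\end{proof}

\subsection{Hamiltonian circle actions}\label{facts}
Consider a non-trivial Hamiltonian circle action on a closed connected symplectic manifold $(M,\omega)$, with moment map $H$. We use the following standard facts \cite{AB,Ki,MS}.

The function $H$ is Morse--Bott, with even indices, and its critical manifolds are the fixed components. It is perfect and equivariantly perfect. It has a single local minimum $F_{\min}$ and a single local maximum $F_{\max}$. The ring $H^*_{S^1}(M)$ is free over $H^*(BS^1)=\R[u]$, and its quotient by $u$ is $H^*(M)$. Restriction to the fixed set is injective, and it induces an isomorphism
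\begin{equation}\label{loc}
H^*_{S^1}(M)/(u-1)\cong\bigoplus_FH^*(F),
\end{equation}
where $F$ runs over the fixed components.

A lift $\tilde E\in H^2_{S^1}(M)$ of a class $E$ restricts to $F$ as $E|_F+wu$, and we call $w$ its \emph{weight} at $F$. With suitable sign conventions, $[\omega]$ has a lift whose weight at each $F$ is $H(F)$. Finally, the Todd genus of $M$ equals that of $F_{\min}$ \cite{Fe}.

\subsection{Background on Question \ref{large} and related work}\label{back}
Several known obstructions to Hamiltonian circle actions have counterparts for Hamiltonian torsion. A manifold with a Hamiltonian circle action is uniruled \cite{Mc}. Hamiltonian torsion does not exist on symplectically aspherical manifolds \cite{Po}, nor on Calabi--Yau or negative monotone ones \cite{AS}. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} recently showed that it always forces geometric uniruledness. Mundet i Riera \cite{Mu1} proved that finite subgroups of $\Ham(M,\omega)$ have abelian subgroups of bounded index, as do those of a compact Lie group. Theorem \ref{main} shows where this parallel ends.

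Outside symplectic topology, there are closed manifolds with actions of arbitrarily large cyclic groups and no circle action \cite{Mu2}. These are based on the mapping tori of \cite{CWY}, and the obstruction there comes from the fundamental group.

Our form $\omega_0$ is a limiting case of the construction of non-log-concave Duistermaat--Heckman functions by Karshon \cite{Ka1} and Lin \cite{Lin}: we let such a function touch zero at an interior point of an edge. Its perturbation is modeled on the deformation of a negative line bundle over a curve to an affine bundle without compact curves (compare \cite{BO}). In Section \ref{sec:nocircle} we treat equivariant cohomology as a deformation of ordinary cohomology, following Puppe \cite{Pu}, and we find an analogue of the chains of gradient spheres in \cite{Ka2}.

\section{Hamiltonian actions of $\Q/\Z$}\label{sec:action}
In this section we construct the symplectic form and prove part (1) of Theorem \ref{main}. Forms on $X$ are pulled back to $M$ without change of notation.

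\subsection{A degenerate invariant form}
Choose a smooth function $h$ on $\Delta$ such that $0\le h\le\min(r_1,r_2)$, $h>0$ wherever $r_1r_2>0$, and $h=r_i$ near $\mu_i$. It can be obtained by patching $r_1$, $r_2$ and a small multiple of $r_1r_2$. We regard functions on $\Delta$ as functions on $M$, and set
\[
\omega_0=\omega_S+d\langle\Phi,A\rangle-e+d(h\zeta).
\]
The first two terms are the usual coupling form, so $\omega_0$ is a closed $T$-invariant form on $M$. Its cohomology class is
\begin{equation}\label{class}
[\omega_0]=\xi^\Delta-[e],
\end{equation}
where $\xi^\Delta\in\cP^1$ is defined by $\xi^\Delta_p=p$ for each vertex $p$.

\begin{lemma}\label{degenerate}
The form $\omega_0$ is non-degenerate away from $Y_1=\Phi^{-1}(\mu_1)$ and $Y_2=\Phi^{-1}(\mu_2)$. For $\lambda>0$, the form $\omega_0+\lambda\kappa$ is symplectic.
\end{lemma}
\begin{proof}
Split $TM$ into vertical and horizontal parts using $A$. Over $\mu\in\Delta$, the vertical part of $\omega_0$ is $\omega_S$, the mixed part is $dh\wedge\zeta$, and the horizontal part is
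\begin{equation}\label{sigma}
\sigma_\mu=(r_2-h)a_1+(r_1-h)a_2+h\kappa+te,\qquad t=r_1+r_2-1 .
\end{equation}
The mixed part has square zero and odd vertical degree, so it does not contribute to the top power. Thus
\[
(\omega_0+\lambda\kappa)^4=6\,\omega_S^2\wedge(\sigma_\mu+\lambda\kappa)^2 .
\]
If $h+\lambda>0$, then $\sigma_\mu+\lambda\kappa$ tames $J$. If $t\neq0$, then $\sigma_\mu^2\ge t^2e^2>0$. Finally, $h=t=0$ only at $\mu_1$ and $\mu_2$.
\end{proof}

\subsection{Removing the degeneracy}
We work near $Y=Y_1$, and write $f=f_1$, $a=a_1$, $r=r_1$. The construction near $Y_2$ is obtained by exchanging the indices.

Complete $n_1$ to a basis $n_1,n'$ of $\Z^2$. This gives a splitting $T=T_1\times T'$ with coordinates $(\vartheta,\theta)\in(\R/\Z)^2$. Put $s=\langle\mu-\mu_1,n'\rangle$. Then $Y\to X$ is a principal $T'$-bundle, and a neighborhood of $Y$ in $M$ has coordinates $(y,s,w)$ with $y\in Y$. Here $w$ is a vector in a Hermitian line bundle $L$ pulled back from $X$, we have $r=\pi|w|^2$, and $T_1$ acts on $w$ by scalar multiplication.

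Since $h=r$ near $Y$, the form $\omega_0$ is there the coupling form of the connection $A+\zeta n_1$, minus $e$. Let $\alpha$ be the induced connection form on $Y$, and $\nabla$ the induced connection on $L$, written locally as $d+2\pi i\eta$. Then
\begin{equation}\label{model}
\omega_0=ds\wedge\alpha+\tfrac12\im(\nabla\bar w\wedge\nabla w)+\sigma ,
\end{equation}
where
\[
\sigma=a+s\,d\alpha+r\,d\eta=(r_2-r)a+r\kappa+te .
\]
The functions $r_2$ and $t$ are affine in $(s,r)$. Hence $d\alpha$ and $d\eta-\kappa$ are linear combinations of $a$ and $e$, and so they vanish on the fibers of $f$.

Over each box $B_j\times\mathbb D$ of Lemma \ref{boxes}, trivialize $Y$ and $L$ first along $B_j\times\{0\}$, and then by radial parallel transport in the discs. Along each disc $\{b\}\times\mathbb D$ we then have $\alpha=d\theta$ and $\eta=\eta_0$. Choose smooth functions $\rho_j\ge0$ on $\mathbb P^1$, supported in the interior of $B_j$, such that at least two of them are non-zero at each point.

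The perturbation depends on two parameters. The first is a tuple of integers $k=(k_j)$. The second is a point $c=(c_j)$ of the compact set
\[
\mathcal C=\{c : c_j\in\C,\ |c_j|\le1,\text{ and }|c_j|=1\text{ for all but at most one }j\}.
\]
Define an $L$-valued $1$-form on $Y$ by
\[
\varphi=\sum_jc_j\,\rho_j\exp(2\pi ik_j\theta)\,\psi(z)\,d\bar z ,
\]
where the $j$-th term is supported over the $j$-th box. Define $2$-forms on $X$, supported in the boxes, by
\[
G_j=\rho_j^2\,(|\psi|^2-|\psi_1|^2)\,dx\wedge dy,\qquad G_c=\sum_j|c_j|^2G_j .
\]
By \eqref{gauss} and Lemma \ref{patch}, there are $1$-forms $\beta$ and $\beta_j$ on $X$ such that $\sum_lG_l+d\beta$ and $\sum_{l\ne j}G_l+d\beta_j$ are $f$-positive. Put
\[
\beta_c=\beta+\sum_j(1-|c_j|^2)(\beta_j-\beta).
\]
By convexity, $G_c+d\beta_c$ is $f$-positive for every $c\in\mathcal C$.

Let $\chi(s,r)$ be a cutoff function supported in the region where \eqref{model} holds and equal to $1$ near $Y$. We add to $\omega_0$ the exact form
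\[
d\Big(\chi\cdot\big(\varepsilon\im(\bar w\varphi)+\varepsilon^2\beta_c\big)\Big),
\]
together with its analogue near $Y_2$, whose support we take to be disjoint. The result is denoted by $\omega_{k,c,\varepsilon}$, where $k$ and $c$ now include the parameters at both $Y_1$ and $Y_2$.

\begin{prop}\label{nondeg}
For each $k$ there is $\varepsilon_0>0$ such that $\omega_{k,c,\varepsilon}+\lambda\kappa$ is symplectic for all $c$, all $0\le\varepsilon\le\varepsilon_0$ and all $0\le\lambda\le1$, unless $\varepsilon=\lambda=0$.
\end{prop}
\begin{proof}
By Lemma \ref{degenerate} we may assume $\varepsilon>0$. Work first near $Y$, where $\chi=1$, and put $\Theta=\nabla w+\varepsilon\varphi$. We have
\[
d\im(\bar w\varphi)=\im(\nabla\bar w\wedge\varphi)+\im(\bar w\nabla\varphi).
\]
Completing the square in \eqref{model} gives
\[
\omega_{k,c,\varepsilon}+\lambda\kappa=ds\wedge\alpha+\tfrac12\im(\bar\Theta\wedge\Theta)+\Xi,
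\]
where $\Xi=(r_2-r)a+te+\lambda\kappa+\tau$ and
\[
\tau=\pi|w|^2\kappa+\varepsilon\im(\bar w\nabla\varphi)+\varepsilon^2\big(d\beta_c-\tfrac12\im(\bar\varphi\wedge\varphi)\big).
\]
The forms $ds$, $\alpha$, $\operatorname{Re}\Theta$, $\im\Theta$, together with a coframe of $X$, make up a coframe of $M$. The form $\Xi$ involves only $\alpha$ and the coframe of $X$. So it suffices to show that $\Xi$ is non-degenerate on $\ker\alpha\subset TY$, which we identify with $TX$.

Let $0\neq v\in\ker df$. Over the $j$-th box, $v$ is tangent to a disc $\{b\}\times\mathbb D$, and $\theta$ is constant on the horizontal lifts of this disc. On such a lift,
\[
-\tfrac12\im(\bar\varphi\wedge\varphi)=|c_j\rho_j\psi|^2\kappa,\qquad
\nabla\varphi=c_j\rho_j\exp(2\pi ik_j\theta)\,\psi_1\,\kappa .
\]
Using $\varepsilon|w||c_j\rho_j\psi_1|\le|w|^2+\varepsilon^2|c_j\rho_j\psi_1|^2$, we obtain
\[
\tau(v,Jv)\ge|w|^2\kappa(v,Jv)+\varepsilon^2(G_c+d\beta_c)(v,Jv).
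\]
This also holds outside the boxes, where $\varphi$ and $G_c$ vanish. The right-hand side is positive whenever $(w,\varepsilon)\ne0$.

Now $\tau$ is homogeneous of degree two in $(w,\varepsilon)$, and $a(v,Jv)\ge0$ with equality only on $\ker df$. By compactness there is a constant $C$, independent of $c$, such that
\[
\tau+C(|w|^2+\varepsilon^2)\,a
\]
tames $J$ whenever $(w,\varepsilon)\neq0$. Let $V_1$ be an open neighborhood of $Y$ on which $\chi=1$, $r_2-r>\frac12$ and $C|w|^2<\frac14$. If $C\varepsilon^2<\frac14$, then $\Xi$ tames $J$ throughout $V_1$, because $e(v,Jv)=0$. The same argument gives a neighborhood $V_2$ of $Y_2$.

These neighborhoods do not depend on $\varepsilon$. On the compact set $M\setminus(V_1\cup V_2)$, the forms $\omega_0+\lambda\kappa$ are non-degenerate for $0\le\lambda\le1$, and they remain so after a small perturbation.
\end{proof}

\subsection{Construction of the action}
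Call a finite subgroup $\Gamma\subset T$ \emph{admissible} if it meets $T_1$ and $T_2$ trivially. Such a group projects injectively to $T'$, so there is an integer $k_0$ with $\vartheta=k_0\theta$ on $\Gamma$. We say that $k$ is \emph{adapted} to $\Gamma$ if each entry $k_j$ at $Y_1$ has this property, and likewise at $Y_2$. Let $\mathcal S(\Gamma)$ be the non-empty set of forms $\omega_{k,c,\varepsilon}$ with $k$ adapted to $\Gamma$, all $c_j=1$, and $0<\varepsilon\le\varepsilon_0(k)$.

\begin{prop}\label{unique}
Let $\Gamma$ be admissible.
\begin{enumerate}
\item If $\omega\in\mathcal S(\Gamma)$, then $\Gamma\subset\Ham(M,\omega)$.
\item Any two forms in $\mathcal S(\Gamma)$ are related by a $\Gamma$-equivariant diffeomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Pulling back $\omega_{k,c,\varepsilon}$ by $(\vartheta,\theta)\in T$ multiplies the parameter $c_j$ at $Y_1$ by $\exp(2\pi i(k_j\theta-\vartheta))$, and similarly at $Y_2$. So $\omega_{k,c,\varepsilon}$ is $\Gamma$-invariant for all $c$ when $k$ is adapted.

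(1) Let $\gamma_t$ be a path in $T$ from the identity to $\gamma\in\Gamma$. Then $\gamma_t^*\omega=\omega_{k,c(t),\varepsilon}$ for a loop $c(t)$ in the torus where all $|c_j|=1$. Each coordinate circle of this torus bounds a disc in the parameter space. Hence the loop $\gamma_t^*\omega$ is contractible through cohomologous symplectic forms.

Moser's argument, applied to a contraction with $t$ as a parameter, gives diffeomorphisms $\phi_t$ with $\phi_0=\phi_1=\mathrm{Id}$ and $\phi_t^*\gamma_t^*\omega=\omega$. Thus $\gamma_t\circ\phi_t$ is a symplectic isotopy from the identity to $\gamma$. It is Hamiltonian since $H^1(M)=0$.

(2) If $c_j=0$, then $\omega_{k,c,\varepsilon}$ does not depend on $k_j$. We can therefore pass from one adapted tuple to another one entry at a time: lower $c_j$ to $0$, change $k_j$, and raise $c_j$ back to $1$. Only finitely many tuples occur. After first decreasing $\varepsilon$, Proposition \ref{nondeg} shows that this is a path of cohomologous $\Gamma$-invariant symplectic forms. The equivariant Moser theorem completes the proof.
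\end{proof}

From now on we fix a form $\omega\in\mathcal S(\{1\})$.

\begin{theorem}\label{QZ}
The group $\Ham(M,\omega)$ contains a subgroup isomorphic to $\Q/\Z$.
\end{theorem}
\begin{proof}
Let $\Gamma_\infty\subset T$ be generated by the elements $(x,0)$ with $x$ of odd order and the elements $(y,y)$ with $y$ of $2$-power order. Then $\Gamma_\infty\cong\Q/\Z$. The circle $T_i$ is the kernel of $\det(n_i,\cdot):T\to\R/\Z$. For $i=1,2$, these homomorphisms send $(x,0)$ to $-x$ and $-2x$, and $(y,y)$ to $y$ and $-3y$. Both are therefore injective on $\Gamma_\infty$.

It follows that the subgroup $\Gamma_n\subset\Gamma_\infty$ of order $n!$ is admissible. Choose $\omega_n\in\mathcal S(\Gamma_n)$ with $\omega_1=\omega$. Since $\mathcal S(\Gamma_{n+1})\subset\mathcal S(\Gamma_n)$, there is a $\Gamma_n$-equivariant diffeomorphism $\phi_n$ with $\phi_n^*\omega_{n+1}=\omega_n$. Put $\Psi_n=\phi_{n-1}\circ\dots\circ\phi_1$, so that $\Psi_n^*\omega_n=\omega$. By Proposition \ref{unique}(1), the map $\gamma\mapsto\Psi_n^{-1}\gamma\Psi_n$ embeds $\Gamma_n$ in $\Ham(M,\omega)$. As $\phi_n$ commutes with $\Gamma_n$, the embedding of $\Gamma_{n+1}$ extends that of $\Gamma_n$. Together they embed $\Gamma_\infty$.
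\end{proof}

\section{Non-existence of circle actions}\label{sec:nocircle}
In this section we prove part (2) of Theorem \ref{main}. Suppose that $(M,\omega)$ has a non-trivial symplectic circle action. We may assume that it is effective, and it is Hamiltonian since $M$ is simply connected. We use the notation of Section \ref{facts}. No relation between this action and the $T$-action or the projection to $X$ is assumed.

Only the cohomology class \eqref{class} and the Chern classes of $\omega$ will matter. By Proposition \ref{nondeg}, $\omega$ is joined to $\omega_0+\kappa$ through symplectic forms. Scaling the mixed part of $\omega_0+\kappa$ to zero preserves non-degeneracy, by the proof of Lemma \ref{degenerate}. Hence $TM\cong TX\oplus V$ as complex bundles, where $V$ is the tangent bundle along the toric fibers. The fiber integrals of $\Td(V)$ and of the total Chern class $c(V)$ are $1$ and $m$, respectively. In particular, $M$ has Todd genus $2$.

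Since $H^*(M)$ is generated in degree two, \eqref{loc} shows that $H^*(M)\to H^*(F)$ is onto for every fixed component $F$. In particular, $F$ has no odd cohomology. By Poincar\'e duality, the kernel of this map is the annihilator of $\PD[F]$.

\subsection{Classes from the base}
We first show that, on the level of cohomology, the action takes place along the fibers.

\begin{prop}\label{base}
For every fixed component $F$, the ring $H^*(F)$ is a free $H^*(X)$-module. Every $x\in H^2(X)$ has a lift $\tilde x$ whose weight at every fixed component is zero.
\end{prop}
\begin{proof}
Choose lifts $\tilde x$ depending linearly on $x\in H^2(X)$. Let $x\neq0$ be isotropic, and let $y$ be orthogonal to $x$ and independent of it. Write $\tilde x^2=u\tilde E$ and $\tilde x\tilde y=u\tilde E'$. Then $yE=xE'$ in $H^*(M)$. Expanding in a basis of $H^*(M)$ over $H^*(X)$ gives $E\in H^2(X)$.

Let $\cR$ be the algebra \eqref{loc}, and $\cR_0\subset\cR$ the subalgebra generated by the $\tilde x$. We have just seen that, for $x$ isotropic, $\tilde x^2$ is a polynomial of degree at most one in these generators. The ring $H^*(X)$ is the quotient of the symmetric algebra of $H^2(X)$ by the squares of isotropic vectors, so $\dim\cR_0\le24$. On the other hand, $\cR$ has dimension $24m$, and it is generated over $\cR_0$ by lifts of the $m$ basis elements of $H^*(M)$ over $H^*(X)$. Hence $\dim\cR_0=24$, and $\cR$ is free over $\cR_0$.

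The image of $\cR_0$ in $H^*(F)$ is the local ring
\[
Q_F=\text{image of }H^*(X)\to H^*(F).
\]
Being a direct summand of $\cR$, the module $H^*(F)$ is projective over $\cR_0$. It is therefore projective, and hence free, over $Q_F$.

Let $\vol$ generate $H^4(X)$, and suppose that $\vol|_F\ne0$ for one component $F$. Then $Q_F\cong H^*(X)$, so $\cR_0\cong Q_F$ is local. It follows that the weight of $\tilde x$ is the same at all fixed components, and we can normalize it to be zero. It also follows that the cohomology of every fixed component is free over $\cR_0\cong H^*(X)$. This is the assertion.

It remains to show that $\vol|_F\neq0$ for $F=F_{\min}$. Suppose otherwise. Since $F$ has Todd genus $2$, it has dimension $4$ or $6$.

If $\dim F=4$, then $b^+(F)=3$. Write $Q_F=\R\oplus I$, where $I\subset H^2(F)$ and $I^2=0$. If $I=0$, then $H^*(F)$ is a quotient of $H^*(S)$ that is non-zero in degree four, so the two rings are isomorphic. This gives $b^+(F)\in\{1,m-3\}$, which is false. If $I\ne0$, let $\ell$ be the rank of $H^*(F)$ over $Q_F$. The ideal $I\cdot H^*(F)$ has dimension $\ell\dim I$, and it equals $I\oplus H^4(F)$. Hence $\ell=2$ and $\dim I=1$. This gives $b_2(F)=2$, which is also false.

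If $\dim F=6$, then $\vol\cdot\PD[F]=0$, so $\PD[F]$ is a non-zero class $x\in H^2(X)$. Integrating along the fibers, and using $c_1(X)=0$, we find
\[
2=\Td(F)=\int_M\Td(TM)\,(1-\exp(-x))=-\frac12\int_Xx^2 .
\]
In the same way, the Euler characteristic of $F$ is
\[
\int_M\frac{x\,c(TM)}{1+x}=-m\int_Xx^2=4m .
\]
But $H^*(F)\cong x\cdot H^*(M)$ has dimension $2m$, a contradiction.
\end{proof}

The rank of $H^*(F)$ over $H^*(X)$ is the dimension of $\vol\cdot H^*(F)$. So each fixed component either has dimension $4$ and rank one, or has dimension $6$ and rank two. Components of dimension $6$ are extremal.

\subsection{Fixed components and vertices}
List the fixed components as
\[
F_0=F_{\min},\ F_1,\ \dots,\ F_q,\ F_{q+1}=F_{\max},
\]
in order of non-decreasing $H$. Let $\delta_-$ be $1$ if $\dim F_0=6$ and $0$ otherwise, and define $\delta_+$ in the same way for $F_{q+1}$. Counting ranks gives $m=q+2+\delta_-+\delta_+$. For $1\le j\le q$, the normal bundle of $F_j$ is a sum $\nu_j^-\oplus\nu_j^+$ of two line bundles, on which $H$ decreases and increases, respectively.

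For $0\le j\le q$, define subspaces of $H^2_{S^1}(M)$ by
\begin{align*}
U_j^+&=\{Z:Z|_{F_i}=0\text{ for all }i\le j\},\\
U_j^-&=\{Z:Z|_{F_i}=0\text{ for all }i>j\}.
\end{align*}
Apply equivariant Morse theory to $H$ and $-H$, separating equal critical values by a small invariant perturbation. We get $\dim U_q^+=\delta_+$ and $\dim U_0^-=\delta_-$. For $1\le j\le q$ we get
\[
U_{j-1}^+=U_j^+\oplus\R Z_j^+,\qquad U_j^-=U_{j-1}^-\oplus\R Z_j^-,
\]
where $Z_j^\pm$ restricts to $F_j$ as the equivariant Euler class of $\nu_j^\mp$.

The class $Z_j^\pm$ is an extension of a Thom class, and it can be chosen to be integral. Indeed, the obstruction to extending an integral class of degree two past a critical manifold $F_i$ of index $2$ lies in $H^1_{S^1}(F_i;\Z)=H^1(F_i;\Z)=0$. There is no obstruction for higher index.

Thus $\dim U_j^++\dim U_j^-=m-2$. We also have $U_j^+\cdot U_j^-=0$, since such products vanish on the fixed set. By Proposition \ref{base}, a non-zero class $\tilde x+bu$ with $x\in H^2(X)$ has non-zero restriction to every fixed component. Hence $U_j^\pm$ injects into $H^2(S)$.

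Lemma \ref{zerodiv}(2) now applies for $1\le j\le q-1$. It gives arcs $I_j^-$ and $I_j^+$, separated at each end by a single label, such that the image of $U_j^\pm$ in $H^2(M)$ is spanned by the $D_l$ with $l\in I_j^\pm$. For $2\le j\le q-1$ we can write
\[
I_j^-=I_{j-1}^-\sqcup\{i_j^-\},\qquad I_{j-1}^+=I_j^+\sqcup\{i_j^+\}.
\]
The label $i_j^-$ is one of the two separating labels at stage $j-1$. Its neighbor in $I_{j-1}^+$ cannot belong to $I_j^+$, so this neighbor is $i_j^+$. Let $p_j$ be the vertex joining the edges $i_j^-$ and $i_j^+$. We call $p_2,\dots,p_{q-1}$ the \emph{marked} vertices.

The unmarked vertices are the endpoints of the edges in $I_1^-$ and $I_{q-1}^+$, and each of these two arcs has at most two elements. The marked vertices fill the two paths in $\partial\Delta$ between these arcs. Along each path, the index $j$ increases as one moves from $I_1^-$ towards $I_{q-1}^+$.

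\begin{lemma}\label{restrict}
For $2\le j\le q-1$ and $E\in H^*(M)$, the class $E|_{F_j}$ is the image of $E|_{X_{p_j}}$ under the isomorphism $H^*(X)\to H^*(F_j)$.
\end{lemma}
\begin{proof}
The product $Z_j^-Z_j^+$ restricts to $F_j$ as the equivariant Euler class of the normal bundle, and it vanishes on all other fixed components. So it is the equivariant Poincar\'e dual of $F_j$. The only adjacent pair of labels in $I_j^-\times I_{j-1}^+$ is $(i_j^-,i_j^+)$. Hence $\PD[F_j]$ is a non-zero multiple of $D_{i_j^-}D_{i_j^+}=\pm\PD[X_{p_j}]$. The restriction maps to $F_j$ and to $X_{p_j}$ therefore have the same kernel. This kernel contains the difference between $E$ and the pullback of $E|_{X_{p_j}}$ from $X$.
\end{proof}

\subsection{The weights}
We next find the vector in $\Z^2$ that plays the role of a generator of the circle.

\begin{prop}\label{weights}
There is a non-zero $g\in\Z^2$ such that:
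\begin{enumerate}
\item $H(F_j)-\langle p_j,g\rangle$ is independent of $j$, for $2\le j\le q-1$;
\item for $2\le j\le q-2$, the weight of the circle on $\nu_j^+$ is an integer multiple of $\det(v_{i_j^+},g)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose lifts $\tilde D_l$ of the classes $D_l$. For labels $i,j$ at distance at least two in $\Z/m$, write $\tilde D_i\tilde D_j=u\tilde E_{ij}$. If $k\ne j$ is also at distance at least two from $i$, then
\[
D_kE_{ij}=D_jE_{ik}.
\]
By Lemma \ref{zerodiv}(1), $E_{ij}\in\cP^1$ and this is an identity of functions. Evaluating at $v_k$ gives $E_{ij}(v_k)=0$. By symmetry in $i$ and $j$, we conclude that $E_{ij}(v_k)=0$ unless $k\in\{i,j\}$ or $k$ is adjacent to both $i$ and $j$.

When $j$ and $k$ are adjacent, comparing coefficients of $D_jD_k$ gives $E_{ij}(v_j)=E_{ik}(v_k)$. So $b_i=E_{ij}(v_j)$ does not depend on $j$. Replace each $\tilde D_i$ by $\tilde D_i-b_iu$. We then have
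\begin{equation}\label{normal}
E_{l-1,l+1}\in\R D_l,\qquad E_{ij}=0\ \text{ if $i,j$ are at distance at least three.}
\end{equation}

Let $w_l(F)$ be the weight of $\tilde D_l$ at $F$. We claim that
\begin{equation}\label{vanish}
\tilde D_l|_{F_j}=0\qquad\text{for }2\le j\le q-1\text{ and }l\notin\{i_j^-,i_j^+\}.
\end{equation}
By Lemma \ref{restrict}, $D_l|_{F_j}=0$, while $D_{i_j^-}$ and $D_{i_j^+}$ have independent restrictions to $F_j$. Choose $k\in\{i_j^-,i_j^+\}$ not adjacent to $l$. Restricting $\tilde D_l\tilde D_k=u\tilde E_{lk}$ to $F_j$ gives
\[
w_l(F_j)\,D_k|_{F_j}=E_{lk}|_{F_j}.
\]
By \eqref{normal}, $E_{lk}$ is a multiple of some $D_{l'}$ with $l'\ne k$. So $w_l(F_j)=0$, which proves \eqref{vanish}. In particular, each $\tilde D_l$ has weight zero at some fixed component. It is therefore an integral lift, and all its weights are integers.

For $\mu\in\ft^*$ we have $\sum_l\langle\mu,v_l\rangle D_l=\iota(\mu)$, and $\iota(\mu)$ has a lift of weight zero at every fixed component. Hence
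\[
g=\sum_lw_l(F)\,v_l\in\Z^2
\]
is independent of $F$. By \eqref{class}, $H(F)$ differs by a constant from $\sum_l\xi^\Delta(v_l)\,w_l(F)$. For $F=F_j$ this sum is $\langle p_j,g\rangle$ by \eqref{vanish}, which proves (1).

For (2), write
\[
Z_j^-=\sum_{l\in I_j^-}\lambda_l\tilde D_l+bu .
\]
The class $Z_j^-$ vanishes on $F_{j+1}$. So does every $\tilde D_l$ in the sum, by \eqref{vanish}, and thus $b=0$. The $\lambda_l$ are integers, because $Z_j^-$ is integral and the $D_l$ with $l\in I_j^-$ restrict to part of a basis of $H^2(S;\Z)$. The weight of $\nu_j^+$ is that of $Z_j^-$ at $F_j$, which equals $\lambda_{i_j^-}w_{i_j^-}(F_j)$. Since
\[
g=w_{i_j^-}(F_j)\,v_{i_j^-}+w_{i_j^+}(F_j)\,v_{i_j^+},
\]
we have $w_{i_j^-}(F_j)=\pm\det(v_{i_j^+},g)$. This proves (2). Finally, the weight of $\nu_j^+$ is not zero, so $g\ne0$.
\end{proof}

\begin{lemma}\label{edge}
For at least one $n\in\{n_1,n_2\}$, both endpoints of the edge with normal $n$ are marked and $|\det(n,g)|\ge2$.
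\end{lemma}
\begin{proof}
The edges with two marked endpoints form two arcs, possibly empty, separated by two gaps of at most four edges each. The function $\langle\cdot,g\rangle$ is non-decreasing along both paths of marked vertices, by Proposition \ref{weights}(1). These paths run around $\partial\Delta$ in opposite directions. So $\det(v_l,g)\ge0$ on one arc and $\det(v_l,g)\le0$ on the other.

Neither arc is empty, since otherwise the normals of the other would sweep out an angle greater than $180^\circ$. Each gap therefore lies in a closed sector of angle less than $25^\circ$ that contains a ray of the line $\R g$. It follows that every edge whose normal makes an angle of at least $45^\circ$ with $\R g$ has marked endpoints.

The vectors $n_1$ and $n_2$ are orthogonal, so one of them, $n$, makes such an angle. Then $|\det(n,g)|\ge\sqrt{5/2}\,|g|>1$.
\end{proof}

\subsection{A reduced space of volume zero}
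We can now reach a contradiction.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{QZ}. For part (2), continue with the circle action considered above. Suppose that Lemma \ref{edge} holds for $n_1$; the case of $n_2$ is identical. Let $i$ be the label of the edge with normal $n_1$, and let $p_j$ and $p_{j'}$ be its endpoints, where $j<j'$. Then $i_j^+=i$ and $2\le j\le q-2$.

By Proposition \ref{weights}(2), the weight of $\nu_j^+$ has absolute value $k\ge2$. It is coprime to the weight of $\nu_j^-$, because the action is effective. So the component $N$ of the fixed set of $\Z_k$ that contains $F_j$ is a closed symplectic $6$-manifold, with $TN|_{F_j}=TF_j\oplus\nu_j^+$.

The circle acts non-trivially on $N$, and $F_j$ is the minimum of $H|_N$. Every fixed component in $N$ has dimension $4$, and is therefore extremal in $N$. So $N$ contains exactly one other fixed component, at a higher level of $H$.

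We claim that this component is $F_{j'}$. The equivariant Poincar\'e dual of $N$ lies in $U_{j-1}^+$. It does not lie in $U_j^+$, since its restriction to $F_j$ is the equivariant Euler class of $\nu_j^-$. Hence $\PD[N]$ is a linear combination of the $D_l$ in which $D_i$ has non-zero coefficient. By Lemma \ref{restrict}, $\PD[N]|_{F_{j'}}\ne0$. So $N$ meets $F_{j'}$, and thus contains it.

It follows that $S^1/\Z_k$ acts semifreely on $N$, and that $N$ is an $S^2$-bundle over $F_j$ with sections $F_j$ and $F_{j'}$. The bundle projection identifies $F_{j'}$, and each intermediate reduced space, with $F_j$. By the Duistermaat--Heckman theorem \cite{DH}, the classes of the reduced symplectic forms run through the open segment from $[\omega]|_{F_j}$ to $[\omega]|_{F_{j'}}$.

A class $x\in H^2(X)$ has a lift with weight zero at both sections, so it vanishes on the $S^2$-fibers of $N$. It is therefore pulled back from the base of this bundle, and $x|_{F_{j'}}$ is identified with $x|_{F_j}$. By \eqref{class} and Lemma \ref{restrict}, the two ends of the segment are then the restrictions to $F_j$ of $\iota(p_j)-[e]$ and $\iota(p_{j'})-[e]$.

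Since $\mu_1$ is an interior point of the edge from $p_j$ to $p_{j'}$, one of the reduced forms has class
\[
(\iota(\mu_1)-[e])|_{F_j}=[a_1]|_{F_j}.
\]
This class has square zero, as $a_1$ is pulled back from $\mathbb P^1$. That is impossible for a symplectic form on a closed $4$-manifold.
\end{proof}

\section{Nearby symplectic forms}\label{sec:near}
The obstruction of Section \ref{sec:nocircle} depends on the cohomology class of $\omega$, and an arbitrarily small change of this class removes it.

\begin{prop}
For every $0<\lambda\le1$, the form $\omega+\lambda\kappa$ is symplectic and admits an effective Hamiltonian action of a $2$-torus.
\end{prop}
\begin{proof}
Letting $\varepsilon$ decrease to $0$ in Proposition \ref{nondeg} joins $\omega+\lambda\kappa$ to the $T$-invariant form $\omega_0+\lambda\kappa$ through cohomologous symplectic forms. The claim follows from Moser's theorem and $H^1(M)=0$.
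\end{proof}

Thus, as $\lambda\to0$, all circle actions are lost in the limit, while an action of $\Q/\Z$ remains. Our method does not settle the version of Question \ref{large} in which the symplectic form may be changed, as it may in \cite{LZ}.

\begin{question}
If $\Ham(M,\omega)$ contains $\Q/\Z$, does the closed manifold $M$ admit a non-trivial Hamiltonian circle action for some symplectic form? Does Theorem \ref{main} hold in dimension $6$?
\end{question}

\end{document}
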